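\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sym}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}

\begin{document}

\title{Residue formulas for the index of a holomorphic 1-form
on an arbitrary singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A holomorphic 1-form with an isolated zero on a reduced equidimensional germ of
dimension at least two determines a residue form on a finite-dimensional vector
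space. We show that the Euler obstruction of the 1-form is the residue of a
canonical Hessian class. If the singularity is isolated, so is the number of zeros
on the Milnor fibre of any smoothing. For smoothings of two-dimensional complete
intersections this is a theorem of Klehn.
\end{abstract}

\section{Introduction}

The index of an isolated zero of a holomorphic 1-form $\omega=\sum\omega_jdz_j$ on
$(\CC^n,0)$ is both a dimension and a Grothendieck residue \cite[Ch.~5]{gh}:
\[
\ind\omega=\dim_\CC\frac{\cO_{\CC^n,0}}{(\omega_1,\dots,\omega_n)}
=\res_{\CC^n,0}\sym{\det(\partial\omega_j/\partial z_k)}{\omega_1\dots\omega_n}.
\]
We ask what becomes of the residue formula when $\omega$ is restricted to a singular
germ $(V,0)\subset(\CC^n,0)$ of dimension $d$ and codimension $q=n-d\geq1$.

Suppose first that $V=\{f_1=\dots=f_q=0\}$ is an isolated complete intersection
singularity (icis) on which $\omega$ has an isolated zero. Let $\cA$ be the quotient
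of $\cO_{V,0}$ by the maximal minors of the matrix with rows $df_1,\dots,df_q,\omega$.
By a theorem of Ebeling and Gusein-Zade \cite{eg1}, the index of $\omega$, that is,
its number of zeros on a Milnor fibre, is $\dim_\CC\cA$. For $d=2$ write $k_i$ for
the minor omitting column $i$, and $\sigma_{\rm Kl}$ for the sum of the principal
$2\times2$ minors of $((-1)^i\partial k_i/\partial z_j)$.

\begin{theorem}[Klehn \cite{k}]\label{klehn}
Let $V$ be an icis of dimension $2$, with coordinates in which $k_1,k_2$ is a regular
sequence on $V$. Then
\[
R(h)=\frac1{(2\pi i)^2}\int_{V\cap\{|k_1|=\delta_1,\,|k_2|=\delta_2\}}
\frac{h\,dz_1\wedge dz_2}{k_1k_2}
\]
is a linear form on $\cA$, and $R(\sigma_{\rm Kl})=\dim_\CC\cA$.\footnote{We orient
the cycle by $d\arg k_2\wedge d\arg k_1$. The opposite order, printed in the arXiv
version of \cite{k}, gives $-1$ for $z_1dz_1+z_2dz_2$ on $\{z_3=0\}\subset\CC^3$.}
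\end{theorem}

Two extensions to an icis of any dimension are known. Suwa \cite{su} writes the index
as a Grothendieck residue by localizing a Chern class. Ebeling and Gusein-Zade
\cite{eg3} define a linear form $R$ on $\cA$ as a limit of sums over Milnor fibres,
and ask for an algebraic description. Both constructions use the complete intersection
equations. For related analytic formulas for the Buchsbaum--Rim multiplicity see
\cite{alnw}.

On other germs there are two natural counts of zeros. One is the Euler obstruction
$\Eu_{V,0}\omega$ of \cite{eg2}. It is an intersection number on the conormal space,
and Zach \cite{z} expresses it as the Euler characteristic of a complex on the Nash
modification. The other is defined when $V$ is an isolated singularity with a
smoothing $t\colon\cV\to\CC$, where $\cV\subset\CC^n\times\CC$. It is the number
$\ind_\cV\omega$ of zeros on the Milnor fibre $V_t$, counted with multiplicities, and
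it depends on the smoothing. We prove that a single residue form on $V$ computes all
these numbers.

\medskip
From now on $(V,0)$ is any reduced germ of pure dimension $d\geq2$. Resolving its Nash
modification gives a projective map $\nu\colon\hat V\to V$ from a manifold, an
isomorphism over $V_{\rm reg}$, such that the tangent bundle of $V_{\rm reg}$ extends
to a subbundle $T\subset\cO_{\hat V}^n$. Let $K$ be the canonical bundle of $\hat V$,
and put
\[
N=\cO^n/T,\qquad F=\cO\oplus N,\qquad L=\det T^*=\det N,\qquad
U=\hat V\setminus\nu^{-1}(0).
\]
For an isolated singularity $U=V\setminus\{0\}$, and $L=K$ on $U$. We say that $\omega$
has an \emph{isolated zero} if $\omega|_T$ has no zero on $U$. By Whitney's
condition~(a), this holds if $\omega$ has an isolated singular point in the stratified
sense. The obstruction to extending $\omega|_T$ across $\nu^{-1}(0)$ without zeros is
$\Eu_{V,0}\omega$.

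We view a section of $S^kF$ as a homogeneous polynomial $p(\xi_0,\xi)$ of degree $k$
in a scalar $\xi_0$ and a conormal vector $\xi=\sum\xi_jdz_j\in N^*$. The associated
symmetric $k$-linear form is written $p[\cdot,\dots,\cdot]$. The Lagrange equations
\[
s_j=\xi_0\omega_j-\xi_j\qquad(j=1,\dots,n)
\]
are sections of $F$, and they generate $F$ exactly where $\omega|_T\neq0$. Let $\cP_k$
be the $\cO_{V,0}$-module of sections of $K\otimes L\otimes S^kF$ on $U$, in the limit
over representatives of $V$. Set
\[
\cM=\cP_{d-1}\Big/\sum_j s_j\cP_{d-2}.
\]

The denominators of our residue are the following sections of $L$:
\[
m_i=dz_1\wedge\dots\wedge dz_{i-1}\wedge\omega\wedge dz_{i+q+1}\wedge\dots\wedge dz_n|_T
\qquad(i=1,\dots,d).
\]
Linear coordinates are \emph{good} if $m_1,\dots,m_d$ have no common zero on $U$, for a
small representative of $V$. For $0\leq i\leq d$ let $\theta_1,\dots,\theta_d$ be the
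list $dz_1,\dots,dz_i,dz_{i+q+1},\dots,dz_n$. Put
$\Delta_i=\theta_1\wedge\dots\wedge\theta_d|_T$, and let $\Delta_{i,k}$ be the same
product with $\omega$ in place of $\theta_k$. By Cramer's rule
\[
u_i=\Bigl(\Delta_i,\ \Delta_i\omega-\sum_k\Delta_{i,k}\theta_k\Bigr)
\]
is a section of $L\otimes F^*$. In good coordinates we define, for $p\in\cP_{d-1}$,
\begin{equation}\label{defres}
\res_\omega(p)=\res_{V,0}\sym{p[u_1,\dots,u_{d-1}]}{m_1\dots m_d}.
\end{equation}
The symbol on the right is the Grothendieck residue, written as an integral over the
link; see Section~\ref{sec2}.

It remains to define the numerator. For a local frame $v_i=(v_{i1},\dots,v_{in})$,
$i=1,\dots,d$, of $T$ put
\begin{equation}\label{defH}
H=\bigwedge_{i=1}^d\Bigl(\sum_j(\xi_0v_{ij}\,d\omega_j+\xi_j\,dv_{ij})\Bigr)
\otimes(v_1\wedge\dots\wedge v_d)^{-1}.
\end{equation}
Since $\sum_j\xi_jv_{ij}=0$, this does not depend on the frame. So the \emph{Hessian}
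$H$ is a holomorphic section of $K\otimes L\otimes S^dF$. Its part
$\Theta=H|_{\xi_0=0}$, the determinant of the second fundamental form, does not involve
$\omega$. Consider the equation
\begin{equation}\label{div}
\Theta=\xi_1P_1+\dots+\xi_nP_n
\end{equation}
for holomorphic sections $P_j$ of $K\otimes L\otimes S^{d-1}N$ near $\nu^{-1}(0)$. A
solution gives
\begin{equation}\label{defsigma}
\sigma=\frac{H-\Theta}{\xi_0}+\sum_j\omega_jP_j\ \in\cP_{d-1}.
\end{equation}

For a smoothing $\cV$ we do the same on a resolution $\nu\colon\hat\cV\to\cV$ on which
the relative tangent bundle extends to a subbundle $T\subset\cO^n$, multiplying
\eqref{defH} by $dt$. On $\cV\setminus\{0\}$ multiplication by $dt$ identifies relative
$d$-forms with sections of $K$. So \eqref{defsigma} can be restricted to the fibres,
and we denote its restriction to $V\setminus\{0\}$ by $\sigma_\cV$.

\begin{theorem}\label{main}
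Let $(V,0)$ be reduced of pure dimension $d\geq2$, and let $\omega$ have an isolated
zero on $V$.\\
(i) Almost all linear coordinates are good. The space $\cM$ is finite-dimensional, and
\eqref{defres} defines a linear form $\res_\omega\colon\cM\to\CC$ which is the same in
all good coordinates.\\
(ii) Equation \eqref{div} is solvable on $\hat V$. The class of $\sigma$ in $\cM$ does
not depend on the solution, and
\[
\res_\omega(h\sigma)=h(0)\,\Eu_{V,0}\omega\qquad\text{for all }h\in\cO_{V,0}.
\]
(iii) Let $V$ have an isolated singularity and let $\cV$ be any smoothing. Equation
\eqref{div} is solvable on $\hat\cV$. The class of $\sigma_\cV$ in $\cM$ does not
depend on the solution, and
\[
\res_\omega(h\sigma_\cV)=h(0)\,\ind_\cV\omega\qquad\text{for all }h\in\cO_{V,0}.
\]
\end{theorem}

For a general smoothing the $P_j$ come from an existence theorem; they are found once
and serve for all $\omega$. Closed formulas are given for the Euler obstruction on
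every germ (Theorem~\ref{closed}) and for the index on every icis
(Theorem~\ref{icis}). The latter theorem also describes the form of \cite{eg3}
algebraically and determines the rank of its pairing. On every normal surface
singularity the variables $\xi$ can be eliminated, so that the formula takes the shape
of Theorem~\ref{klehn} (Theorem~\ref{surf}). Section~\ref{sec4} shows that this
elimination fails in each dimension $d\geq3$.

Three classical ideas enter the proofs. The variables $\xi$ are Lagrange multipliers,
as in the Cayley trick. The $m_i$ are adjacent maximal minors (cf.\ \cite{hs}), which
avoids the difficulty with regular sequences described in \cite[Section~4.2]{k}.
Equation \eqref{div} is a division problem of Skoda's type \cite{sk}, and we solve it
by the usual combination of a Koszul complex and a vanishing theorem
\cite[Section~9.6]{la}.

\section{Point residues and boundary residues}\label{sec2}

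Let $X$ be a complex manifold of dimension $d\geq2$ with canonical bundle $K$, and let
$B\subset X$ be a relatively compact open set with smooth boundary. Near $\partial B$
let $g_1,\dots,g_d$ be holomorphic sections of hermitian line bundles $L_1,\dots,L_d$
without common zero, and let $\phi$ be a holomorphic section of
$K\otimes L_1\otimes\dots\otimes L_d$. With $\rho_i=|g_i|^2/\sum_k|g_k|^2$ and
$c_d=(-1)^{d(d-1)/2}(d-1)!/(2\pi i)^d$ we put
\[
\res_{\partial B}\sym{\phi}{g_1\dots g_d}
=c_d\int_{\partial B}\sum_{k=1}^d(-1)^{k-1}\rho_k
\bigwedge_{l\neq k}\bar\partial\rho_l\wedge\frac{\phi}{g_1\cdots g_d}.
\]
The integrand is smooth and closed. Up to a constant it is the Dolbeault representative
of the \v Cech cocycle $\phi/(g_1\cdots g_d)$ for the cover by the sets $\{g_i\neq0\}$.
This gives the following standard rules \cite[Ch.~5, \S1]{gh}.

\begin{itemize}
\item[(R1)] The residue depends only on the cohomology class of the cocycle near
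$\partial B$. It vanishes if $\phi=\sum g_i\psi_i$ with $\psi_i$ holomorphic near
$\partial B$. A common factor of $\phi$ and one of the $g_i$ may be cancelled.
\item[(R2)] The residue is continuous in smooth families of the data.
\item[(R3)] If the data are holomorphic near $\overline B$ and the $g_i$ have finitely
many common zeros in $B$, the residue is the sum of the Grothendieck residues at these
points.
\end{itemize}

The symbol $\res_{V,0}$ stands for the case $X=\hat V$, $B=\nu^{-1}(B_\delta)$, where
$B_\delta$ is a small ball and the $g_i$ have no common zero on $U$. By Stokes' theorem
it does not depend on $\delta$. Nothing depends on the choice of resolution either: any
two are dominated by a third, and a modification of a manifold does not change the
holomorphic top-degree forms with values in a vector bundle.

In the rest of this section and in Section~\ref{sec31}, $T\subset\cO_X^n$ is any
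subbundle of rank $d$, and $\omega_1,\dots,\omega_n$ are any holomorphic functions on
$X$. If $dz_j$ is read as the $j$-th coordinate function on $\CC^n$, the definitions of
$N$, $F$, $L$, $s_j$, $m_i$, $\Delta_i$, $u_i$ and $H$ still make sense. Let $X^\circ$
be the set where $\omega|_T\neq0$. The definition of $u_i$ gives
\begin{equation}\label{values}
\begin{gathered}
\xi_0(u_i)=\Delta_i,\qquad s_j(u_i)=0\quad(i<j\leq i+q),\\
s_i(u_i)=m_i\quad(i\geq1),\qquad s_{i+q+1}(u_i)=m_{i+1}\quad(i\leq d-1).
\end{gathered}
\end{equation}

Choose a local frame $\phi_1,\dots,\phi_q$ of $N^*$, and write $\xi_0=\lambda_0$,
$\xi=\sum\lambda_a\phi_a$. Then $s_j$ is the $j$-th column of the $(q+1)\times n$
matrix $\Phi$ with rows $\omega,-\phi_1,\dots,-\phi_q$. Up to sign, $m_i$ is the minor
of $\Phi$ on the columns $i,\dots,i+q$, and $\Delta_i$ is the minor on the last $q$
rows and the columns $i+1,\dots,i+q$. Identifying $\bigwedge^{q+1-k}F$ with
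$L\otimes\bigwedge^kF^*$, we have, with universal signs,
\begin{equation}\label{wedge}
m_i=\pm s_i\wedge\dots\wedge s_{i+q},\qquad u_i=\pm s_{i+1}\wedge\dots\wedge s_{i+q}.
\end{equation}
Indeed, where $\Delta_i\neq0$ the first line of \eqref{values} determines $u_i$, and
the general case follows by continuity in $(T,\omega)$. So $u_{i-1}$ and $u_i$ are, up
to sign, two rows of the adjugate of the square matrix with columns $i,\dots,i+q$.
Jacobi's formula for the $2\times2$ minors of an adjugate gives
\begin{equation}\label{jacobi}
u_{i-1}\wedge u_i=\pm m_i\; s_{i+1}\wedge\dots\wedge s_{i+q-1}.
\end{equation}

\begin{lemma}\label{generic}
In almost all linear coordinates, each of the systems $(m_1,\dots,m_d)$ and
$(m_1,\dots,m_{d-1},\Delta_0)$ has a discrete set of zeros in $X^\circ$.
\end{lemma}

\begin{proof}
For a matrix of indeterminates, ordered lexicographically row by row, the leading term
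of a minor is its main diagonal. The diagonals of $\Delta_0,m_1,\dots,m_d$ are pairwise
disjoint. Hence each system defines a subset of codimension $d$ in the space of
matrices. A change of coordinates replaces $\Phi$ by $\Phi A$ with $A\in GL_n$. On
$X^\circ$ the matrix $\Phi$ has full rank, so $(x,A)\mapsto\Phi(x)A$ is a submersion.
The zeros of either system in $X^\circ\times GL_n$ therefore form an analytic set of
dimension at most $\dim GL_n$. Its fibre over almost every $A$ is discrete.
\end{proof}

In the next lemma, congruence modulo some of the $m_i$ means that the difference is a
combination of them with coefficients holomorphic wherever the given sections are. The
section $p$ may have values in an additional line bundle.

\begin{lemma}\label{cong}
(i) Let $0\leq a\leq i\leq b\leq d$, and let $\ell$ and $p$ be sections of $F$ and
$S^{b-a}F$. Then
\[
(\ell p)[u_a,\dots,u_b]\equiv\ell(u_i)\,p[u_a,\dots,\widehat{u_i},\dots,u_b]
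\mod(m_{a+1},\dots,m_b).
\]
(ii) For every section $p$ of $S^{d-2}F$ and every $j$,
\[
(s_jp)[u_1,\dots,u_{d-1}]\equiv0\mod(m_1,\dots,m_d).
\]
\end{lemma}

\begin{proof}
The left side of (i) is the mean of the right sides for $i=a,\dots,b$. The difference
of the right sides for $i-1$ and $i$ is an alternating bilinear expression in
$u_{i-1}$ and $u_i$. By \eqref{jacobi} it is a multiple of $m_i$. For (ii) take
$i=\min(j,d-1)$ in (i). Then $i\leq j\leq i+q+1$, so $s_j(u_i)$ is $m_i$, $0$ or
$m_{i+1}$ by \eqref{values}.
\end{proof}

We now identify the cocycle in \eqref{defres}. Let $G$ be the Grassmannian of
$(q+1)$-dimensional quotients of $\CC^n$. Denote its universal quotient again by $F$,
and put $L=\det F$ and $\cE=\mathcal Hom(S^{d-1}F,L^{-1})$. The sections $s_j$ define a
map $\varphi\colon X^\circ\to G$ under which these bundles pull back to those of the
same name.

\begin{proposition}\label{indep}
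The space $H^{d-1}(G,\cE)$ is one-dimensional. It contains a class $\gamma$ such that,
for every section $p$ of $K\otimes L\otimes S^{d-1}F$, the cocycle
$p[u_1,\dots,u_{d-1}]/(m_1\cdots m_d)$ represents $p\cdot\varphi^*\gamma$ outside the
common zeros of the $m_i$. The class $\varphi^*\gamma$ does not depend on the linear
coordinates.
\end{proposition}

\begin{proof}
The bundle $\PP(F)$ of one-dimensional quotients of $F$ is a $\PP^q$-bundle over $G$
and a Grassmann bundle over $\PP^{n-1}$. Since $n=(q+1)+(d-1)$, the only non-zero
direct image of $\cO(-n)$ on $G$ is $\cE$, in degree $q$. Hence
\[
H^{d-1}(G,\cE)=H^{n-1}(\PP(F),\cO(-n))=H^{n-1}(\PP^{n-1},\cO(-n))=\CC .
\]
Formulas \eqref{wedge} define $m_i$ and $u_i$ on $G$, and Lemma~\ref{cong} holds there.
The common zero set $Z$ of the $m_i$ has codimension $d$. The cocycle
$p\mapsto p[u_1,\dots,u_{d-1}]/(m_1\cdots m_d)$ defines an algebraic class in
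$H^{d-1}(G\setminus Z,\cE)$. The obstruction to extending it to $G$ lies in
$H^d_Z(G,\cE)=H^0(G,\mathcal H^d_Z(\cE))$, so it can be computed locally. As the $s_j$
generate $F$ on all of $G$, Lemma~\ref{cong}(ii) shows that the numerator lies locally
in $(m_1,\dots,m_d)$. So the obstruction vanishes, and we obtain $\gamma$.

The group $SL_n$ acts trivially on a one-dimensional space. Thus $\varphi^*\gamma$ is
unchanged by unimodular changes of coordinates. Multiplying all coordinates by $c$
multiplies each $m_i$ by $c^{d-1}$ and each $u_i$ by $c^d$, which leaves the cocycle
unchanged.
\end{proof}

\section{Residues of 1-forms on singular spaces}

We first evaluate the residue on a manifold. We then solve \eqref{div} and obtain the
index formulas by deforming to simple zeros. Finally we study the pairing defined by
$\res_\omega$.

\subsection{Simple zeros on a manifold}\label{sec31}

At a zero $x$ of $\omega|_T$ the pair $e_x=(1,\omega(x))$ lies in $F_x^*$. With
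$a_i=\omega(v_i)$, formula \eqref{defH} gives
\[
H(e_x)=da_1\wedge\dots\wedge da_d\otimes(v_1\wedge\dots\wedge v_d)^{-1}.
\]
This is non-zero exactly when the zero is simple.

\begin{proposition}\label{smooth}
Suppose that $m_1,\dots,m_d$ have no common zero on $\partial B$ and that all zeros of
$\omega|_T$ in $B$ are simple. For a holomorphic section $p$ of
$K\otimes L\otimes S^{d-1}F$ near $\overline B$ one has
\[
\res_{\partial B}\sym{p[u_1,\dots,u_{d-1}]}{m_1\dots m_d}
=\sum_{x\in B\setminus X^\circ}\frac{p(e_x)}{H(e_x)}.
\]
\end{proposition}

\begin{proof}
The right side does not involve the coordinates. By (R2) and Lemma~\ref{generic} we may
therefore assume that the common zeros of the $m_i$ are discrete in $X^\circ$, and that
no $\Delta_i$ vanishes on the finite set $B\setminus X^\circ$. The common zeros in $B$
then form a finite set, and (R3) applies.

Near a point of $X^\circ$ we can write $p=\sum s_jp_j$. So the local residue there is
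zero by Lemma~\ref{cong}(ii).

Let $x\in B\setminus X^\circ$, and trivialize $L$ by a frame $v_1,\dots,v_d$ of $T$.
Define sections $w_i$ of $T$ by requiring, for all covectors $\eta$,
\[
\eta(w_i)=(dz_1\wedge\dots\wedge dz_{i-1}\wedge\eta\wedge dz_{i+q+1}\wedge\dots\wedge
dz_n)(v_1,\dots,v_d).
\]
Then $m_i=\omega(w_i)$. The matrix $(dz_k(w_i))_{k,i\leq d}$ is triangular with
diagonal $\Delta_1,\dots,\Delta_d$, while $\det(dz_k(v_i))_{k,i\leq d}=\Delta_d$. So
the determinant of the $w_i$ in the frame $v_i$ is $\Delta_1\cdots\Delta_{d-1}$. At $x$
we get
\[
dm_1\wedge\dots\wedge dm_d=\Delta_1\cdots\Delta_{d-1}\,H(e_x)\neq0.
\]
Also $u_i(x)=\Delta_i(x)e_x$, so the numerator takes the value
$\Delta_1\cdots\Delta_{d-1}\,p(e_x)$. The local residue is the quotient of these two
values.
\end{proof}

\subsection{The index formulas}\label{sec32}

A quotient bundle $\cO^n\to Q$ with kernel of rank $r$ gives an exact complex
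\begin{equation}\label{koszul}
0\to\det Q^{-1}\to{\textstyle\bigwedge^r}\cO^n\to
{\textstyle\bigwedge^{r-1}}\cO^n\otimes Q\to\dots\to\cO^n\otimes S^{r-1}Q\to S^rQ\to0 .
\end{equation}
After a local splitting, exactness reduces to that of the Koszul complex of the
variables of a polynomial ring. We use \eqref{koszul} for $(Q,r)=(N,d)$ and, where the
$s_j$ generate $F$, for $(Q,r)=(F,d-1)$.

We also need the relative Kawamata--Viehweg theorem for analytic spaces
\cite[Theorem~3.7]{na}. It says that if $\pi\colon Y\to W$ is a projective surjective
map from a connected manifold to an irreducible reduced complex space, and the line
bundle $\mathcal L$ is nef on all fibres and big on the general fibre, then
$R^i\pi_*(K_Y\otimes\mathcal L)=0$ for $i>0$.

\begin{lemma}\label{vanish}
For $\nu\colon\hat V\to V$ and for $\nu\colon\hat\cV\to\cV$ one has
\[
R^i\nu_*K=0,\qquad R^i\nu_*(K\otimes L\otimes S^kN)=0\qquad(i>0,\ k\geq0).
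\]
\end{lemma}

\begin{proof}
We treat each connected component of the resolution separately. The first assertion is
the case $\mathcal L=\cO$, since the general fibre of $\nu$ is a point. For the second
let $Y=\PP(N)$, with projection $\rho$ to the resolution. As $N$ is a quotient of
$\cO^n$, the bundle $\mathcal L=\cO_Y(k+q)$ is globally generated. It is ample on the
general fibre $\PP^{q-1}$ of $\nu\rho$. So
$K_Y\otimes\mathcal L=\rho^*(K\otimes L)\otimes\cO_Y(k)$ has no higher direct images
under $\nu\rho$. It has none under $\rho$ either, and its direct image under $\rho$ is
$K\otimes L\otimes S^kN$. The Leray spectral sequence gives the claim.
\end{proof}

\begin{lemma}\label{division}
Equation \eqref{div} is solvable near $\nu^{-1}(0)$, both on $\hat V$ and on $\hat\cV$.
Two solutions satisfy $P_j-P_j'=\sum_k\xi_kR_{jk}$, with holomorphic sections
$R_{jk}=-R_{kj}$ of $K\otimes L\otimes S^{d-2}N$.
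\end{lemma}

\begin{proof}
Tensor \eqref{koszul} for $(N,d)$ with $K\otimes L$. The first term becomes $K$, and
the others are direct sums of bundles $K\otimes L\otimes S^kN$. By Lemma~\ref{vanish}
the complex stays exact under $\nu_*$. The two assertions express exactness at its last
two terms, in the stalk at the origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take coordinates as in Lemma~\ref{generic} for $X=\hat V$. The image under $\nu$ of
the common zero set of the $m_i$ is analytic, and discrete outside the origin. So near
the origin it contains no other point, and the coordinates are good. By
Lemma~\ref{cong}(ii) and (R1), $\res_\omega$ vanishes on $\sum s_j\cP_{d-2}$. By
Proposition~\ref{indep} it is the same in all good coordinates.

Put $\cF_k=\nu_*(K\otimes L\otimes S^kF)$. Since $S^kF=\bigoplus_{l\leq k}S^lN$,
Lemma~\ref{vanish} applies over $V\setminus\{0\}$ to the complex \eqref{koszul} for
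$(F,d-1)$, tensored with $K\otimes L$. So the coherent sheaf
$\cF_{d-1}/\sum s_j\cF_{d-2}$ is supported at the origin. Next, $\nu$ factors through
the normalization of $V$. There the direct image of $K\otimes L\otimes S^{d-1}F$ is
torsion-free and embeds in its double dual, whose sections extend across points because
$d\geq2$ \cite{se}. Hence $\cP_{d-1}/\cF_{d-1,0}$ consists of sections supported at the
origin of a coherent sheaf, and has finite length. These two facts show that $\cM$ is
finite-dimensional.

(ii) and (iii). Solutions exist by Lemma~\ref{division}. Changing the solution changes
\eqref{defsigma} by
\[
\sum_{j,k}\omega_j\xi_kR_{jk}=-\sum_{j,k}s_k\,\omega_jR_{jk},
\]
which is zero in $\cM$. From \eqref{div} and \eqref{defsigma} we get
\begin{equation}\label{key}
H=\xi_0\sigma-\sum_js_jP_j .
\end{equation}
As $s_j(e_x)=0$, it follows that
\begin{equation}\label{value}
\sigma(e_x)=H(e_x)\qquad\text{at every zero $x$ of }\omega|_T .
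\end{equation}

Now replace $\omega$ by $\omega+c$, where $c$ is a small constant covector, and keep
the $P_j$. The constant covectors generate $T^*$. So, by Sard's theorem,
$(\omega+c)|_T$ has only simple zeros on $\hat V$ for almost all $c$. Their number in
$B=\nu^{-1}(B_\delta)$ is $\Eu_{V,0}\omega$. By Proposition~\ref{smooth} and
\eqref{value}, the boundary residue of $h\sigma$ formed with $\omega+c$ is the sum of
the values $h(\nu(x))$ at these zeros. As $c\to0$ the points $\nu(x)$ tend to the
origin, and the boundary residue tends to $\res_\omega(h\sigma)$ by (R2). This proves
(ii).

For (iii) apply the same argument to $X=V_t$ and $B=V_t\cap B_\delta$, with $t\neq0$
small and $c$ generic for this $t$. The number of zeros is now $\ind_\cV\omega$, and
they tend to the origin as $(t,c)\to0$. The boundaries $\partial B$ and the link of $V$
form a smooth family in $\cV\setminus\{0\}$, near which all data are holomorphic. So
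the boundary residue tends to $\res_\omega(h\sigma_\cV)$.
\end{proof}

The proof of the formula in (iii) uses only three properties of the numerator: it is
holomorphic on $\cV\setminus\{0\}$, it depends polynomially on $c$, and it satisfies
\eqref{value}. In particular any solution of \eqref{div} on $\cV\setminus\{0\}$ gives
the index. The resolution is needed only to prove that a solution exists.

For the Euler obstruction, one further pole removes the $P_j$ altogether.

\begin{theorem}\label{closed}
Under the hypotheses of Theorem~\ref{main}, in almost all linear coordinates
\[
\Eu_{V,0}\omega=\res_{V,0}
\sym{H[u_0,\dots,u_{d-1}]}{m_1\ \dots\ m_{d-1}\ \ (\Delta_0m_d)}.
\]
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{main}(i), we may assume that neither system of
Lemma~\ref{generic} has a zero on $U$. Since $\dim\nu^{-1}(0)<d$, we may also assume
that $dz_n|_T$ has no zero on $\nu^{-1}(0)$, hence none on $\hat V$ after shrinking.

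Evaluate \eqref{key} on $u_0,\dots,u_{d-1}$ using Lemma~\ref{cong}(i). By
\eqref{values}, each $s_j$ with $j<n$ vanishes on one of these vectors, while
$s_n(u_{d-1})=m_d$ and $\xi_0(u_0)=\Delta_0$. So, modulo $(m_1,\dots,m_{d-1})$,
\[
H[u_0,\dots,u_{d-1}]\equiv\Delta_0\,\sigma[u_1,\dots,u_{d-1}]
-m_d\,P_n[u_0,\dots,u_{d-2}].
\]
By (R1) the residue in the theorem equals
\[
\res_\omega(\sigma)-\res_{V,0}\sym{P_n[u_0,\dots,u_{d-2}]}{m_1\dots m_{d-1}\ \Delta_0}.
\]
It remains to show that the second term vanishes. Keep $B$ and the section $P_n$ fixed,
and perturb first $\omega$ by a constant and then the coordinates. By (R2) and
Lemma~\ref{generic} we may assume that the denominators have finitely many common zeros
in $B$. Since $dz_n\notin N^*$, the sections $\xi_0,s_1,\dots,s_{n-1}$ generate $F$. By
\eqref{values}, each of them takes a value in $\{0,\Delta_0,m_{d-1}\}$ on one of
$u_0,\dots,u_{d-2}$. So Lemma~\ref{cong}(i) shows that the numerator lies locally in
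the ideal of the denominators. All local residues vanish, and (R3) finishes the proof.
\end{proof}

\subsection{Duality and the rank of the residue form}\label{sec33}

In this subsection $V$ is an icis or a normal surface singularity, so that
$U=V\setminus\{0\}$. Cohomology of $U$ is taken in the limit over representatives. We
use local duality in the following form.

\begin{itemize}
\item[(D)] Let $E$ be a vector bundle on $U$ which extends to a maximal Cohen--Macaulay
sheaf on $V$, and let $\alpha\in H^{d-1}(U,E)$. If $\phi\cdot\alpha$ has integral zero
over the link for all $\phi\in H^0(U,E^*\otimes K)$, then $\alpha=0$.
\end{itemize}

To see this, take a finite projection $\pi\colon(V,0)\to(\CC^d,0)$. Then $\pi_*E$ is
free, and the trace identifies $\pi_*(E^*\otimes K)$ with
$\mathcal Hom(\pi_*E,K_{\CC^d})$ outside the origin. This reduces (D) to the trivial
bundle on a punctured polydisc. There a class is a Laurent series with only negative
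exponents, and its coefficients are its residues against monomials. In both of our
cases (D) applies to all powers of $K$, since $K$ is trivial on an icis and reflexive
sheaves on a normal surface are Cohen--Macaulay.

\begin{lemma}\label{nondeg}
If $p\in\cM$ and $\res_\omega(hp)=0$ for all $h\in\cO_{V,0}$, then $p=0$. The socle of
$\cM$ has dimension at most one, and it contains $\sigma$ and every $\sigma_\cV$.
\end{lemma}

\begin{proof}
By (D) and Proposition~\ref{indep}, $p\cdot\varphi^*\gamma=0$ in $H^{d-1}(U,K)$. We
have $\gamma\neq0$, because Proposition~\ref{smooth} gives a non-zero residue for a
simple zero on a linear subspace of $\CC^n$. The complex \eqref{koszul} for $(F,d-1)$
on $G$ has an extension class in $H^{d-1}(G,\cE)$, which must be a multiple of
$\gamma$. Pull this complex back to $U$ and tensor it with $K\otimes L$. It follows
that its iterated connecting map $\cP_{d-1}\to H^{d-1}(U,K)$ kills $p$.

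The kernel of the first connecting map is $\sum s_j\cP_{d-2}$. For $d=2$ there is no
other. For an icis the later ones are injective, because the terms of the complex are
trivial bundles and $H^i(U,\cO)=0$ for $0<i<d-1$. Hence $p=0$ in $\cM$.

So $p\mapsto(h\mapsto\res_\omega(hp))$ embeds $\cM$ in the dual of $\cO_{V,0}$. The
socle consists of the elements sent to multiples of $h\mapsto h(0)$. The remaining
assertions now follow from Theorem~\ref{main}.
\end{proof}

Let $V$ be an icis. We trivialize $K=L$ on $U$, and on the nearby fibres of $f$, by the
form $\Omega$ with
$\Omega\wedge df_1\wedge\dots\wedge df_q=dz_1\wedge\dots\wedge dz_n$. We use the frame
$\phi_a=df_a$ of $N^*$. As $V$ is normal, $\cP_k$ is then the module of forms of degree
$k$ in $\lambda_0,\dots,\lambda_q$ over $\cO_{V,0}$, and
\[
s_j=\lambda_0\omega_j-\sum_{a=1}^q\lambda_a\frac{\partial f_a}{\partial z_j}.
\]
With $Df$ the Jacobian matrix of $f$, put
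\[
D_0=(-1)^q\det\begin{pmatrix}(\partial s_j/\partial z_k)&(Df)^t\\ Df&0\end{pmatrix}.
\]
For $1\leq a\leq q$ let $D_a$ be the same expression with the $a$-th column of $(Df)^t$
replaced by $(\omega_1,\dots,\omega_n)^t$. Finally let $T^1_V$ be the cokernel of $Df$
over $\cO_{V,0}$ and put $\tau_k=\dim_\CC S^kT^1_V$, so that $\tau_1$ is the Tjurina
number.

\begin{theorem}\label{icis}
Let $V$ be an icis of dimension $d\geq2$.\\
(i) In good coordinates
\[
\res_\omega(p)=\res_{\CC^n,0}\sym{p[u_1,\dots,u_{d-1}]}{m_1\dots m_d\ f_1\dots f_q}.
\]
The linear form of \cite{eg3} is $R(h)=\res_\omega(h\lambda_0^{d-1})$, that is, this
residue with numerator $h\Delta_1\cdots\Delta_{d-1}$.\\
(ii) The map $(h,p)\mapsto\res_\omega(hp)$ is a perfect pairing $\cA\times\cM\to\CC$.\\
(iii) For every smoothing one has in $\cM$
\[
\sigma_\cV=\frac1d\sum_{a=0}^q\frac{\partial D_a}{\partial\lambda_a}.
\]
This class generates the socle of $\cM$, and its residue is $\dim_\CC\cA$.\\
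(iv) The pairing $\beta(g,h)=R(gh)$ on $\cA$ has rank $\dim_\CC\cA\lambda_0^{d-1}$,
where $\cA\lambda_0^{d-1}\subset\cM$. Moreover
\[
\tau_{d-1}\leq\dim_\CC\cA-\rank\beta\leq\tau_1+\dots+\tau_{d-1},
\]
with equality on the right if all $\omega_j$ annihilate $T^1_V$. In particular, for
$d=2$ one always has $\rank\beta=\dim_\CC\cA-\tau_1$.
\end{theorem}

\begin{proof}
(i) On a smooth fibre $\{f=\epsilon\}\cap B_\delta$ the common zeros of the $m_i$ form
a compact analytic set, hence a finite one. Using the $f_a$ as the last $q$ local
coordinates, we see that each point residue on the fibre equals the absolute residue
with denominators $m_i$ and $f_a-\epsilon_a$. Apply (R3) and let $\epsilon\to0$. In
\cite{eg3}, $R(h)$ is defined as the limit of the sums $\sum h(x)/H(e_x)$ over the
simple zeros of a perturbation of $\omega$ on a smooth fibre. By
Proposition~\ref{smooth} and (R2) this limit is $\res_\omega(h\lambda_0^{d-1})$.

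(ii) If $\cA=0$, the $s_j$ generate $\cP_1$ and $\cM=0$. Otherwise the maximal minors
of $\Phi$ generate an ideal of depth $d$. Then the Eagon--Northcott complex is a free
resolution of $\cA$ over $\cO_{V,0}$ of length $d$ \cite[Section~A2.6]{ei}. The
transpose of its last map is $(s_1,\dots,s_n)\colon\cP_{d-2}^n\to\cP_{d-1}$. So
$\cM=\mathrm{Ext}^d(\cA,\cO_{V,0})$. As $\cO_{V,0}$ is Gorenstein, this is an
$\cA$-module of dimension $\dim_\CC\cA$. Lemma~\ref{nondeg} now shows that the pairing
is perfect.

(iii) Differentiating $\sum_jv_{ij}\,\partial f_a/\partial z_j=0$ along a fibre of $f$
turns the $i$-th factor of \eqref{defH} into
$\sum_{j,k}v_{ij}(\partial s_j/\partial z_k)\,dz_k$. So $H$ is the determinant of the
bilinear form $(\partial s_j/\partial z_k)$ on $T$, in a basis on which $\Omega$ takes
the value $1$. This equals $D_0$, as one sees in a unimodular basis of $\CC^n$ in which
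$Df=(0\ \ I)$ at the given point.

At a zero $x$ on a smooth fibre write $\omega=\sum_{a\geq1}\mu_adf_a$ and put
$\mu_0=1$, so that $e_x=\mu$. At $x$ we have $D_a=\mu_aD_0$ identically in $\lambda$.
Euler's identity gives
\[
\frac1d\sum_a\frac{\partial D_a}{\partial\lambda_a}(\mu)=D_0(\mu)=H(e_x).
\]
Thus the displayed polynomial satisfies \eqref{value}. Apply the remark after the proof
of Theorem~\ref{main} to a smoothing $f=t\epsilon$. It shows that $h$ times this
polynomial has residue $h(0)\dim_\CC\cA$. The same holds for $h\sigma_\cV$, since every
smoothing of an icis gives the index $\dim_\CC\cA$. Lemma~\ref{nondeg} gives the
assertions.

(iv) By (ii) the radical of $\beta$ is the annihilator of $\lambda_0^{d-1}\in\cM$. This
gives the rank, and shows that the corank is the dimension of
$\cM'=\cM/\cA\lambda_0^{d-1}$. The algebra
$\cO_{V,0}[\lambda]/(\lambda_0,s_1,\dots,s_n)$ is the symmetric algebra of $T^1_V$.
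Filter $\cM'$ by the images of $\lambda_0^j\cP_{d-1-j}$. The $j$-th graded piece,
$0\leq j\leq d-2$, is a quotient of $S^{d-1-j}T^1_V$, and is equal to it for $j=0$.
This proves both bounds. If the $\omega_j$ annihilate $T^1_V$, taking the coefficients
of $1,\lambda_0,\dots,\lambda_0^{d-2}$ defines a surjection
$\cM'\to\bigoplus_{k=1}^{d-1}S^kT^1_V$. So the upper bound is attained.
\end{proof}

We can now recover Theorem~\ref{klehn}. Let $d=2$ and order the coordinates as
$z_1,z_3,\dots,z_n,z_2$, keeping $\Omega$. Then $\Delta_1=dz_1\wedge dz_2$,
$m_1=(-1)^qk_2\Omega$ and $m_2=(-1)^qk_1\Omega$. So $\res_\omega(h\lambda_0)$ is
Klehn's integral. The vector field $v=\sum(-1)^ik_i\,\partial/\partial z_i$ kills all
$f_a$, and $\iota_v\Omega=\pm\omega$ on the fibres of $f$. At a zero $x$ on a smooth
fibre its derivative $Dv$ therefore maps $\CC^n$ into $T$, and
$\sigma_{\rm Kl}=\det(Dv|_T)=H(e_x)$. As in (iii) we conclude that
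$\sigma_\cV=\lambda_0\sigma_{\rm Kl}$ in $\cM$.

A representative without the variables $\xi$ exists on every normal surface. In place
of a function one must take a section of $K^2$.

\begin{theorem}\label{surf}
Let $V$ be a normal surface singularity with a smoothing $\cV$. There is a quadratic
form $\sigma_0$ in the quantities $\omega_j$ and $\partial\omega_j/\partial z_k$, with
coefficients in $\cP_0=H^0(U,K^2)$ independent of $\omega$, such that
$\sigma_\cV=\xi_0\sigma_0$ in $\cM$ for every $\omega$ with an isolated zero. Hence in
good coordinates
\[
\ind_\cV\omega=\res_{V,0}
\sym{\sigma_0\cdot dz_1\wedge dz_n}{(\omega\wedge dz_n)\ \ (dz_1\wedge\omega)}.
\]
The same holds for $\sigma$ and $\Eu_{V,0}\omega$, whether or not $V$ is smoothable.
\end{theorem}

\begin{proof}
We write $\sigma$ for either class. By \eqref{defH} and \eqref{defsigma},
\[
\sigma=\xi_0H_0+\sigma'(\omega),\qquad
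\sigma'(\omega)=\sum_{j,k}\frac{\partial\omega_j}{\partial z_k}Q_{jk}+\sum_j\omega_jP_j .
\]
Here $H_0\in\cP_0$ is a fixed quadratic form in the $\partial\omega_j/\partial z_k$,
and $Q_{jk},P_j$ are sections of $K^2\otimes N$ on $U$ that do not depend on $\omega$.
It suffices to show that $Q_{jk}$ and $P_j$ lie in $W=\sum_{l=1}^n\xi_l\cP_0$, for then
we may replace $\xi_l$ by $\xi_0\omega_l$. This is clear if $V$ is smooth, so let $0$
be a singular point.

Let $\omega$ have an isolated zero. We claim that the image of $\xi_0\cP_0$ in $\cM$ is
not zero. Otherwise every $\phi\in\cP_0$ satisfies an equation
$\xi_0\phi=\sum s_j\phi_j$ with $\phi_j\in\cP_0$. This says that $(\phi_j)$ is a
section of $T\otimes K^2$ on which $\omega$ takes the value $\phi$. So the extension
class in $H^1(U,K^{-1})$ of
\[
0\longrightarrow K^{-1}\longrightarrow T\stackrel{\omega}{\longrightarrow}\cO
\longrightarrow0
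\]
is killed by every $\phi\in\cP_0$. By (D) it vanishes, and there is a vector field $v$
on $U$ with $\omega(v)=1$. By normality the components of $v$ extend holomorphically to
$V$, and $v(0)\neq0$. The flow of $v$ preserves $V$ and moves its isolated singular
point. This is impossible, and the claim follows.

A non-zero submodule of $\cM$ meets the socle. By Lemma~\ref{nondeg} it therefore
contains $\sigma$. So $\sigma\in\xi_0\cP_0+\sum s_j\cP_0$, and setting $\xi_0=0$ gives
$\sigma'(\omega)\in W$.

Now let $\omega$ be arbitrary. For almost every constant covector $c$, neither $c|_T$
nor $(\omega+c)|_T$ vanishes on $\nu^{-1}(0)\subset\hat V$, so both forms have an
isolated zero. Since $\sigma'$ is linear, $\sigma'(\omega)\in W$. Taking $\omega=dz_j$
gives $P_j\in W$, and then $\omega=z_kdz_j$ gives $Q_{jk}\in W$.
\end{proof}

\section{Remarks}\label{sec4}

\subsection{The multipliers are needed in higher dimensions}

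Theorem~\ref{surf} fails for every $d\geq3$, already for hypersurfaces. Take
$f=z_1^2+z_2^3+\dots+z_{d+1}^3$ and $\omega=dz_1$. Then $s_1=\lambda_0-2z_1\lambda_1$
and $s_j=-3z_j^2\lambda_1$ for $j\geq2$. Modulo these,
\[
\lambda_0^2\equiv4z_1^2\lambda_1^2=-4\sum_{j\geq2}z_j^3\lambda_1^2\equiv0 .
\]
So $\lambda_0^{d-1}=0$ in $\cM$ and $R=0$, in agreement with \cite[Example~2]{eg3}. But
the index is $\dim_\CC\cA=2^{d+1}$. A generic linear form has index $2^d+2^{d-1}$, the
sum of the Milnor numbers of $V$ and of a generic hyperplane section. The difference
gives $\Eu_{V,0}\omega=2^{d-1}$. Hence neither number is the residue of a numerator
free of $\xi$.

On the other hand, let $V$ be an icis and $\omega(0)=0$. Evaluation at $z=0$,
$\lambda=(1,0,\dots,0)$ shows that $\lambda_0^{d-1}\neq0$ in $\cM$. So
$\cA\lambda_0^{d-1}$ contains the socle, and $\sigma_\cV$ is a function times
$\lambda_0^{d-1}$.

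\subsection{Dependence on the smoothing}

The cone over the rational normal quartic has two smoothings whose Milnor fibres have
Euler characteristics $1$ and $2$ \cite{pi}. By the Poincar\'e--Hopf theorem the two
indices of any $\omega$ differ by one. Since $\cM$ and $\res_\omega$ depend only on $V$
and $\omega$, the two classes $\sigma_\cV$ are different. So the numerator in
Theorem~\ref{main}(iii) has to involve the smoothing. For the same reason the equality
$\dim_\CC\cM=\ind_\cV\omega$, valid on an icis, does not hold in general.

\subsection{The radial index}

By \cite[Theorem~4]{eg2}, the radial index is an integer combination of the Euler
obstructions of $\omega$ on the closures of the strata of a Whitney stratification,
with coefficients independent of $\omega$. Theorem~\ref{main} gives every term of
dimension at least two as a residue. The radial index itself, however, need not be a
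value of $\res_\omega$.

Let $V\subset\CC^2\otimes\CC^3$ be the cone over $Y=\PP^1\times\PP^2$, so that $d=4$,
and let $\omega=d\ell$ for a generic linear function $\ell$. The Milnor fibre of $\ell$
is the complement of a smooth hyperplane section in $Y$. Its Euler characteristic is
$6-4=2$, so the radial index is $-1$ by \cite[Theorem~3]{eg2}.

On $U$ the bundles $T$, $N$, $L$, $K$ and the sections $m_i$, $u_i$ are pulled back
from $Y$. So $\res_\omega(p)$ does not change when $p$ is averaged over the circle
action. The average comes from sections of $K_Y\otimes\det N\otimes S^kN$ on $Y$, with
$k\leq3$. At the point $a\otimes b$ we have $N=(\CC^2/a)\otimes(\CC^3/b)$, whence
$K_Y\otimes\det N=\cO(0,-2)$. Fix $a$ and a non-zero conormal vector
$\xi=\alpha\otimes\eta$. This vector stays conormal as $b$ runs through the line
$\{\eta(b)=0\}\subset\PP^2$. Evaluating a section at $\xi$ gives a section of $\cO(-2)$
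on that line, which must vanish. Thus the average is zero, and $\res_\omega=0$. In this
example the Euler obstruction, which is zero, is the only value of the residue form.

\end{document}
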